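\documentclass[twoside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[margin=1.4in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Strongly regular graphs in two-graphs of Mathon type]{Strongly regular graphs in the switching class of two-graphs of Mathon type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a strongly regular graph with parameters $(442,210,99,100)$, or equivalently a symmetric conference matrix of order $442$ with constant row sums. This settles the smallest open case of the existence problem for such matrices. The graph is a fixed point of a torus of odd order acting on the switching class of a two-graph of Mathon type. From it we obtain strongly regular graphs on $21^{2r}+1$ vertices for all $r\geq1$, whose parameters are new whenever $r$ is odd.
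\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A graph is \textit{strongly regular} with parameters $(v,k,\lambda,\mu)$ if it has $v$ vertices, has valency $k$, and two distinct vertices have $\lambda$ or $\mu$ common neighbours according to whether or not they are adjacent. A basic problem of the subject is to decide which parameter sets occur. The monograph \cite{BVM} contains tables of the known and the open cases; see \cite{Golubyatnikov,Verma} for some recent additions.

A \textit{conference matrix} of order $n$ is a matrix $C$ with zero diagonal and all other entries $\pm1$, such that $CC^{\top}=(n-1)I$. A symmetric conference matrix is the Seidel matrix of a graph, and the switching class of this graph determines a regular two-graph. If the class contains a regular graph, then some equivalent symmetric conference matrix has constant row sums. In this case $n=m^2+1$ with $m$ odd, and the graph or its complement is strongly regular with parameters
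\begin{align}\label{eq:params}
\left(m^2+1,\ \frac{m(m-1)}{2},\ \frac{(m-1)^2}{4}-1,\ \frac{(m-1)^2}{4}\right).
\end{align}

There are two classical sources of graphs with these parameters:
\begin{enumerate}[1)]
\item \textbf{Paley type:} $m$ is an odd prime power \cite{DGS};
\item \textbf{Square type:} $m+1$ is the order of a symmetric or skew conference matrix; the underlying product is due to Belevitch \cite{Belevitch} and to Goethals and Seidel \cite{GS}.
\end{enumerate}
Together they cover every odd $m$ with $3\leq m\leq31$, except for $m=21$. Mathon \cite{Mathon} constructed a symmetric conference matrix of order $442=21^2+1$ in 1978, so a two-graph with the right parameters has long been available. However, the parameter set $(442,210,99,100)$ is recorded as open in \cite[Chapter 12]{BVM}, and we know of no later construction. Our main theorem fills this gap.

\begin{thm}\label{thm:main}
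There is a strongly regular graph with parameters $(442,210,99,100)$. More generally, for every $r\geq1$ there is a strongly regular graph with parameters \eqref{eq:params}, where $m=21^r$.
\end{thm}

\begin{table}[ht]
\centering
\caption{Strongly regular graphs with parameters \eqref{eq:params}}
\label{tab:main}
\small
\begin{tabular}{llll}
$m$ & Parameters & Two-graph & References\\ \hline\hline
odd prime power & \eqref{eq:params} & Paley type & \cite{DGS}, \cite{BNS}\\
$15$ & $(226,105,48,49)$ & square type & \cite{BVM}\\
$21^r$, $r$ even & \eqref{eq:params} & square type & Section \ref{subsec:squares}\\ \hline
$21$ & $(442,210,99,100)$, new & Mathon type & Section \ref{sec:442}\\
$21^r$, $r\geq3$ odd & \eqref{eq:params}, new & Turyn power & Section \ref{sec:powers}\\ \hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:main} places the theorem among the known cases. For odd $r$, the number $21^r$ is congruent to $1$ modulo $4$, and is neither a prime power nor a sum of two squares. By Result~\ref{res:two-squares}, neither classical construction applies to it. The complement of our smallest graph has parameters $(442,231,120,121)$. The first value not covered by 1), 2) or Theorem~\ref{thm:main} is $m=33$.

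Following Bailey, Nagy and Smaldore \cite{BNS}, we look for strongly regular graphs in a switching class. They let a torus of odd order act on the switching class of the Paley two-graph, and found vertex-transitive strongly regular graphs among its fixed points. Our graph is a similar fixed point in a two-graph of Mathon type. In \cite{BNS}, regularity is forced by the transitivity of the normalizer of the torus, and we have no such group. Instead, we show that for a suitable fixed point, regularity splits into small independent conditions, and we choose the two-graph so that all of them hold.

Several other ingredients are not ours. The matrices of Section~\ref{sec:mathon} are a version of Mathon's, with the parallel classes of the affine planes matched freely, in the manner of Wallis \cite{Wallis} and Fon-Der-Flaass \cite{FDF}. The fixed points of our torus are unions of lines and half lines, which are familiar from work on difference families \cite{XiaLiu,Xiang}. The conference matrices of Section~\ref{sec:powers} are Turyn's \cite{Turyn}. What is new is the regular graph in each of these switching classes. We include proofs for all the matrices that we use.

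Section~\ref{sec:prelim} sets up the notation for two-graphs and conference matrices, and Section~\ref{sec:known} recalls two known constructions. In Section~\ref{sec:mathon} we define the two-graphs of Mathon type. Section~\ref{sec:torus} studies the fixed points of the torus and gives a criterion for regularity, which we apply in Section~\ref{sec:442} to obtain the graph on $442$ vertices. Section~\ref{sec:powers} treats the infinite family and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Two-graphs and conference matrices}
We write $I$, $J$ and $\one$ for the identity matrix, the all-one matrix and the all-one vector. The \textit{Seidel matrix} of a graph with adjacency matrix $A$ is $S=J-I-2A$. Its \textit{switching class} consists of the graphs with Seidel matrices $DSD$, where $D$ is diagonal with entries $\pm1$. All of them have the same \textit{two-graph}, namely the set of triples $\{a,b,c\}$ with $S_{ab}S_{bc}S_{ca}=-1$.

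\begin{defn}[Core]
A \textit{core} of order $v$ is a symmetric $v\times v$ matrix $W$, with zero diagonal and all other entries $\pm1$, such that $W\one=0$ and $W^2=vI-J$.
\end{defn}

The order of a core is odd, since its row sums vanish. Bordering a core gives a symmetric conference matrix
\[\widehat W=\begin{bmatrix}0&\one^{\top}\\ \one&W\end{bmatrix},\qquad \widehat W^2=vI.\]
For $x\in\{\pm1\}^v$, let $\Gamma(W,x)$ be the graph with Seidel matrix $D\widehat WD$, where $D=\diag(1,x)$. Every graph in the switching class of $\widehat W$ has this form for exactly one $x$.

\begin{defn}[Regular vector]
Let $W$ be a core of order $m^2$, where $m>1$. A \textit{regular vector} of $W$ is a vector $x$ with entries $\pm1$ such that $Wx=mx-\one$.
\end{defn}

\begin{lem}\label{lm:srg}
Let $x$ be a regular vector of a core $W$ of order $m^2$. Then $\one^{\top}x=m$, and $\Gamma(W,x)$ is strongly regular with parameters \eqref{eq:params}.
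\end{lem}
\begin{proof}
We have $0=\one^{\top}Wx=m\one^{\top}x-m^2$, so $\one^{\top}x=m$. Hence $(1,x)$ is an eigenvector of $\widehat W$ with eigenvalue $m$. The Seidel matrix $S$ of $\Gamma(W,x)$ therefore satisfies $SJ=JS=mJ$ and $S^2=m^2I$. For the adjacency matrix $A$, we get
\[(2A+I)^2=(J-S)^2=(m^2+1-2m)J+m^2I,\]
that is,
\[A^2=\frac{m^2-1}{4}I-A+\frac{(m-1)^2}{4}J.\]
The entries of $A^2$ on the diagonal, on edges and on nonedges are the values of $k$, $\lambda$ and $\mu$ in \eqref{eq:params}.
\end{proof}

The next result is used only to compare Theorem~\ref{thm:main} with earlier work.

\begin{res}[{\cite{Belevitch,DGS,vanLintSeidel}}]\label{res:two-squares}
If there is a conference matrix of order $n\equiv2\pmod4$, then $n-1$ is a sum of two squares.
\end{res}

\subsection{The quadratic character}
Let $q\equiv3\pmod4$ be a prime power, and let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. Thus $\chi(-1)=-1$ and $\sum_t\chi(t)=0$.

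\begin{res}[{\cite[Theorem 5.48]{LidlNiederreiter}}]\label{res:charsum}
For $a\in\F_q^*$, we have $\sum_{t\in\F_q}\chi(t)\chi(t+a)=-1$.
\end{res}

Let $Z$ be the space of functions $\phi:\F_q\to\R$ with $\sum_t\phi(t)=0$, and define
\[(Q\phi)(t)=\sum_{t'\in\F_q}\chi(t-t')\phi(t').\]
The matrix of $Q$ is skew with zero row sums, and $QQ^{\top}=qI-J$ by Result~\ref{res:charsum}. So $Q$ preserves $Z$, and $Q^2=-qI$ on $Z$. Define $\eta\in Z$ by $\eta(0)=q-1$ and $\eta(t)=-1$ for $t\neq0$. Then $Q\eta=q\chi$ by definition, and applying $Q$ once more gives
\begin{align}\label{eq:Q}
Q\eta=q\chi,\qquad Q\chi=-\eta.
\end{align}

\section{Known graphs and their two-graphs}\label{sec:known}
\subsection{The core of order nine}\label{subsec:nine}
With $I$ and $J$ of order $3$, put
\[M_9=2(I\otimes J+J\otimes I)-J\otimes J-3I\otimes I.\]
This matrix has zero diagonal and all other entries $\pm1$. It annihilates $\one\otimes\one$, acts as $3$ on $\one^\perp\otimes\one$ and on $\one\otimes\one^\perp$, and acts as $-3$ on $\one^\perp\otimes\one^\perp$. Hence it is a core of order $9$. The vector $w=(1,1,-1)\otimes\one$ differs from an element of $\one^\perp\otimes\one$ by $\frac13\one\otimes\one$, so it is a regular vector. The graph $\Gamma(M_9,w)$ is the Petersen graph.

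\subsection{Graphs of square type}\label{subsec:squares}
We need the symmetric case of the second classical construction.

\begin{lem}\label{lm:square}
If $W$ is a core of order $v>1$, then $W'=W\otimes W+I\otimes J-J\otimes I$ is a core of order $v^2$ with a regular vector.
\end{lem}
\begin{proof}
Clearly $W'$ is symmetric, with zero diagonal and all other entries $\pm1$. It annihilates $\one\otimes\one$, and acts as $v$, $-v$ and $W\otimes W$ on $\one^\perp\otimes\one$, $\one\otimes\one^\perp$ and $\one^\perp\otimes\one^\perp$, respectively. So $W'$ is a core. As $v$ is odd, there is a vector $c\in\{\pm1\}^v$ with sum $1$. Then $W'(c\otimes\one)=v\,c\otimes\one-\one\otimes\one$.
\end{proof}

\section{Two-graphs of Mathon type}\label{sec:mathon}
In this section, $q\equiv3\pmod4$ is a prime power and $N$ is a set of size $q+2$.

\begin{defn}[Mathon datum]\label{def:datum}
A \textit{Mathon datum} consists of:
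\begin{enumerate}[(i)]
\item a core $M$ with rows and columns indexed by $N$;
\item a regular tournament on $N$, given by signs $d_{ij}=-d_{ji}=\pm1$ for $i\neq j$ with $\sum_{j\neq i}d_{ij}=0$, where we write $i\to j$ if $d_{ij}=1$;
\item nonzero linear forms $\ell_{ij}:\F_q^2\to\F_q$ for $i\neq j$, such that for each $i$ the kernels of the forms $\ell_{ij}$ are the $q+1$ lines through the origin.
\end{enumerate}
\end{defn}

Given a Mathon datum, we define a matrix $W$ indexed by $N\times\F_q^2$. We call $\{i\}\times\F_q^2$ the \textit{$i$th plane}. The diagonal of $W$ is zero. Within a plane, put
\[W\big((i,y),(i,z)\big)=d_{ij}\qquad\text{if $y\neq z$ and $\ell_{ij}(y-z)=0$.}\]
For $i\neq j$, write $t=\ell_{ij}(y)-\ell_{ji}(z)$ and put
\[W\big((i,y),(j,z)\big)=\begin{cases}d_{ij}\chi(t)&\text{if $t\neq0$},\\ M_{ij}&\text{if $t=0$}.\end{cases}\]
Since $d_{ji}\chi(-t)=d_{ij}\chi(t)$, the matrix $W$ is symmetric.

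We compute with two kinds of vectors. For $w\in\R^N$, let $\widetilde w$ take the value $w_i$ on the $i$th plane. For $\phi\in Z$ and $i\neq j$, let $[\phi]_{ij}$ take the value $\phi(\ell_{ij}(y))$ at $(i,y)$ and vanish outside the $i$th plane.

\begin{defn}[Profile]
Let $f:\F_q^2\to\R$ have sum $\sigma$, and let $\ell$ be a nonzero linear form. The \textit{profile} of $f$ along $\ell$ is the function $u\in Z$ given by
\[u(t)=\sum_{\ell(y)=t}f(y)-\frac{\sigma}{q}.\]
\end{defn}

\begin{lem}\label{lm:inversion}
Let $x$ be a real vector indexed by $N\times\F_q^2$. Let $qw_i$ be the sum of $x$ over the $i$th plane, and let $u_{ij}$ be the profile of $x(i,\cdot)$ along $\ell_{ij}$. Then
\[x=\frac1q\Big(\widetilde w+\sum_{i\neq j}[u_{ij}]_{ij}\Big).\]
\end{lem}
\begin{proof}
Fix $(i,y)$. The $q+1$ affine lines through $y$ cover $y$ exactly $q+1$ times and every other point once. Adding the sums of $x(i,\cdot)$ over these lines, we get
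\[\sum_{j\neq i}\big(u_{ij}(\ell_{ij}(y))+w_i\big)=qw_i+q\,x(i,y).\]
The sum has $q+1$ terms, and the formula follows.
\end{proof}

\begin{lem}\label{lm:action}
For $w\in\R^N$, $\phi\in Z$ and $i\neq j$, we have:
\begin{enumerate}[(i)]
\item $W\widetilde w=q\,\widetilde{Mw}$;
\item $W[\phi]_{ij}=q\,d_{ij}[\phi]_{ij}+q\,\big[(M_{ij}I+d_{ji}Q)\phi\big]_{ji}$.
\end{enumerate}
\end{lem}
\begin{proof}
The entries of the row $(i,y)$ in the $i$th plane add up to $(q-1)\sum_jd_{ij}=0$. Its entries in the $j$th plane add up to $qM_{ij}$, since $t$ takes each value $q$ times. This gives (i).

For (ii), we first evaluate the left side at $(i,y)$, and group the points $z\neq y$ by the line joining them to $y$. The line parallel to $\ker\ell_{ij}$ contributes $(q-1)d_{ij}\phi(\ell_{ij}(y))$. For $l\neq i,j$, the form $\ell_{ij}$ takes each value once on the line parallel to $\ker\ell_{il}$. As $\phi\in Z$, that line contributes $-d_{il}\phi(\ell_{ij}(y))$. Since $\sum_{l\neq i,j}d_{il}=-d_{ij}$, the total is $q\,d_{ij}\phi(\ell_{ij}(y))$.

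At $(j,z)$, write $t=\ell_{ji}(z)$. The form $\ell_{ij}$ takes each value $q$ times, so the left side equals
\[q\Big(M_{ij}\phi(t)+d_{ji}\sum_{t'}\chi(t-t')\phi(t')\Big),\]
as required. Finally, let $l\neq i,j$. The entry $W((l,z),(i,y))$ depends on $y$ only through $\ell_{il}(y)$, and $\phi(\ell_{ij}(y))$ has sum zero on each level set of $\ell_{il}$. So the left side vanishes on the $l$th plane.
\end{proof}

\begin{prop}\label{pr:core}
The matrix $W$ is a core of order $v=q^2(q+2)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lm:action}(i), we have $W\one=0$ and
\[W^2\widetilde w=q^2\,\widetilde{M^2w}=q^2(q+2)\widetilde w-q^2\Big(\sum_iw_i\Big)\one=(vI-J)\widetilde w.\]
When Lemma~\ref{lm:action}(ii) is applied twice, the terms on the $j$th plane cancel because $d_{ij}+d_{ji}=0$. On $Z$ we have $(M_{ij}I+Q)(M_{ij}I-Q)=(q+1)I$. Therefore
\[W^2[\phi]_{ij}=q^2\big(1+(q+1)\big)[\phi]_{ij}=(vI-J)[\phi]_{ij}.\]
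These two kinds of vectors span the whole space by Lemma~\ref{lm:inversion}.
\end{proof}

We say that the two-graph of $\widehat W$ is of \textit{Mathon type}.

\section{The action of a torus on the switching class}\label{sec:torus}
Let $T$ be the group of nonzero squares of $\F_q$, which has odd order $(q-1)/2$. It acts on $N\times\F_q^2$ by scalar multiplication in each plane, and it preserves $W$. Letting $T$ fix the bordering vertex, we obtain an action on the switching class of $\widehat W$. The graph $\Gamma(W,x)$ is a fixed point if and only if $x$ is $T$-invariant. The action does not depend on the Mathon datum, so we may choose the fixed point first and the datum afterwards.

\subsection{Fixed points and their profiles}
Let $\PP=\F_q\cup\{\infty\}$. Put $p_a=(a,1)$ for $a\in\F_q$ and $p_\infty=(1,0)$. For $a\in\PP$, let $\Delta_a(y)=\det(p_a,y)$, a linear form with kernel $\langle p_a\rangle$. Define $P_{ab}=\chi(\Delta_a(p_b))$. Explicitly, for $a,b\in\F_q$,
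\begin{align}\label{eq:P}
P_{ab}=\chi(a-b),\qquad P_{\infty b}=1,\qquad P_{a\infty}=-1,\qquad P_{\infty\infty}=0.
\end{align}

The nonzero points of a line through the origin form two $T$-orbits. Hence the $T$-invariant functions $f:\F_q^2\to\{\pm1\}$ are given by a sign $f(0)$ and by
\begin{align}\label{eq:f}
f(tp_a)=L_a+\varepsilon_a\chi(t)\qquad(a\in\PP,\ t\in\F_q^*),
\end{align}
where for each $a$ one of $L_a,\varepsilon_a$ is $\pm1$ and the other is $0$.

\begin{defn}[Balanced function, type]
We call $f$ \textit{balanced} if $\sum_aL_a=f(0)$. Put $K=P\varepsilon$. The \textit{type} of $f$ at $a\in\PP$ is the pair $(|L_a|,|K_a|)$.
\end{defn}

The types depend only on $\varepsilon$, since $|L_a|=1-|\varepsilon_a|$.

\begin{lem}\label{lm:profile}
Let $f$ be $T$-invariant and balanced. Then $f$ has sum $qf(0)$, and its profile along $\pm\Delta_a$ is $L_a\eta\pm K_a\chi$.
\end{lem}
\begin{proof}
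The sum of $f$ is $f(0)+(q-1)\sum_aL_a=qf(0)$. The sum over the line $\Delta_a=0$ is $f(0)+(q-1)L_a$. For $t\neq0$, the line $\Delta_a=t$ consists of the points $(t/\Delta_a(p_b))\,p_b$ with $b\neq a$. The sum over this line is
\[\sum_{b\neq a}\big(L_b+\chi(t)P_{ab}\varepsilon_b\big)=f(0)-L_a+K_a\chi(t).\]
Subtracting $f(0)$ gives the profile along $\Delta_a$. Replacing $\Delta_a$ by $-\Delta_a$ replaces $t$ by $-t$, which preserves $\eta$ and negates $\chi$.
\end{proof}

\subsection{A criterion for regularity}
From now on, assume that $q+2=s^2$ for a positive integer $s$. Then $W$ has order $(sq)^2$.

\begin{lem}\label{lm:local}
Fix a Mathon datum. Let $x$ be a vector with entries $\pm1$, and define $w$ and $u_{ij}$ as in Lemma~\ref{lm:inversion}. Suppose that $Mw=sw-\one$, and that
\begin{align}\label{eq:local}
(M_{ij}I+Q)\,u_{ji}=(s-1)\,u_{ij}\qquad\text{whenever $i\to j$.}
\end{align}
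Then $x$ is a regular vector of $W$.
\end{lem}
\begin{proof}
Apply $M_{ij}I-Q$ to \eqref{eq:local}. As $q+1=(s-1)(s+1)$, we obtain
\[(M_{ij}I-Q)\,u_{ij}=(s+1)\,u_{ji}.\]
Together with \eqref{eq:local}, this shows that
\[d_{ij}u_{ij}+(M_{ij}I+d_{ij}Q)\,u_{ji}=s\,u_{ij}\]
for all $i\neq j$, whatever the sign of $d_{ij}$. Lemmas~\ref{lm:inversion} and \ref{lm:action} now give
\[Wx=\widetilde{Mw}+\sum_{i\neq j}\big[d_{ij}u_{ij}+(M_{ij}I+d_{ij}Q)u_{ji}\big]_{ij}
=s\Big(\widetilde w+\sum_{i\neq j}[u_{ij}]_{ij}\Big)-\one=sq\,x-\one.\qedhere\]
\end{proof}

Each form $\ell_{ij}$ occurs in just one of the equations \eqref{eq:local}. Its sign is therefore at our disposal, and only the types matter.

\begin{table}[ht]
\centering
\caption{Compatible types for an arc $i\to j$, where $c=M_{ij}$}
\label{tab:types}
\begin{tabular}{l|ll|ll}
Kind & Type of $f_i$ & Type of $f_j$ & $\kappa$ & $\kappa'$\\ \hline\hline
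(a) & $(0,0)$ & $(0,0)$ & $0$ & $0$\\
(b) & $(1,1)$ & $(0,s-1)$ & $-cL$ & $-(s-1)L$\\
(c) & $(0,s+1)$ & $(1,1)$ & $(s+1)L'$ & $cL'$\\ \hline\hline
\end{tabular}
\end{table}

\begin{prop}\label{pr:criterion}
Let $M$ be a core on $N$ with a regular vector $w$, and fix a regular tournament on $N$. For each $i\in N$, let $f_i:\F_q^2\to\{\pm1\}$ be a balanced $T$-invariant function with $f_i(0)=w_i$, and let $a_i:N\setminus\{i\}\to\PP$ be a bijection. Suppose that, for every arc $i\to j$, the type of $f_i$ at $a_i(j)$ and the type of $f_j$ at $a_j(i)$ are as in one of the rows of Table~\ref{tab:types}.

Then the signs in $\ell_{ij}=\pm\Delta_{a_i(j)}$ can be chosen so that $x(i,y)=f_i(y)$ is a regular vector of the resulting core $W$.
\end{prop}
\begin{proof}
Any choice of signs gives a Mathon datum. By Lemma~\ref{lm:profile}, the sum of $x$ over the $i$th plane is $qw_i$, and $Mw=sw-\one$ by hypothesis. It remains to arrange \eqref{eq:local}.

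Fix an arc $i\to j$ and put $c=M_{ij}$. By Lemma~\ref{lm:profile},
\[u_{ij}=L\eta+\kappa\chi,\qquad u_{ji}=L'\eta+\kappa'\chi,\]
where $(|L|,|\kappa|)$ and $(|L'|,|\kappa'|)$ are the two types. Negating $\ell_{ij}$ negates $\kappa$, and negating $\ell_{ji}$ negates $\kappa'$. Neither operation changes $L$, $L'$ or any other profile. So we may choose these two signs so that $\kappa$ and $\kappa'$ take the values in Table~\ref{tab:types}.

By \eqref{eq:Q}, equation \eqref{eq:local} holds if
\[cL'-\kappa'=(s-1)L\qquad\text{and}\qquad qL'+c\kappa'=(s-1)\kappa.\]
For kind (a), all terms vanish. For kind (b), we have $L'=0$, and the left sides are $(s-1)L$ and $-c(s-1)L$. For kind (c), we have $L=0$, and the left sides are $0$ and $(q+1)L'=(s-1)(s+1)L'$. Both equations hold in each case, and Lemma~\ref{lm:local} applies.
\end{proof}

\section{The graph on 442 vertices}\label{sec:442}
In this section, $q=7$ and $s=3$. The nonzero squares are $1,2,4$ and the nonsquares are $3,5,6$. The three kinds of arcs in Table~\ref{tab:types} become
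\[\text{(a) }(0,0)\to(0,0),\qquad\text{(b) }(1,1)\to(0,2),\qquad\text{(c) }(0,4)\to(1,1).\]

\subsection{Two invariant functions}\label{subsec:functions}
We use the two vectors $\varepsilon$ in Table~\ref{tab:functions}. The last column of the table applies to each of $3,5,6$, and the column before it to each of $1,2,4$.

\begin{table}[ht]
\centering
\caption{The functions of class A and class B}
\label{tab:functions}
\begin{tabular}{ll|cccc}
& $a$ & $\infty$ & $0$ & $1,2,4$ & $3,5,6$\\ \hline\hline
Class A & $\varepsilon_a$ & $1$ & $0$ & $0$ & $0$\\
& $K_a$ & $0$ & $-1$ & $-1$ & $-1$\\
& type & $(0,0)$ & $(1,1)$ & $(1,1)$ & $(1,1)$\\ \hline
Class B & $\varepsilon_a$ & $1$ & $1$ & $0$ & $1$\\
& $K_a$ & $4$ & $2$ & $-1$ & $-2$\\
& type & $(0,4)$ & $(0,2)$ & $(1,1)$ & $(0,2)$\\ \hline\hline
\end{tabular}
\end{table}

For class A, the vector $K$ is the column of $P$ indexed by $\infty$. For class B, equation \eqref{eq:P} gives $K_\infty=4$ and
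\[K_a=-1+\chi(a)+\chi(a-3)+\chi(a-5)+\chi(a-6)\qquad(a\in\F_7).\]
In particular,
\begin{align*}
K_0&=-1+0+1+1+1=2,\\
K_1&=-1+1-1-1+1=-1,\\
K_3&=-1-1+0-1+1=-2.
\end{align*}
Both $P$ and $\varepsilon$ are invariant under the action $a\mapsto ta$ of $T$ on $\PP$. Hence so is $K$, and this gives the remaining entries.

For each sign $\omega$, both classes contain a balanced function with $f(0)=\omega$. In class A, take $L_a=\omega$ for $a\in\{0,1,2,4\}$ and $L_a=-\omega$ for $a\in\{3,5,6\}$. In class B, take $L_1=L_2=\omega$ and $L_4=-\omega$.

\subsection{The tournament and the graph}

\begin{thm}\label{thm:442}
There is a Mathon datum with $q=7$ whose core has a regular vector. The corresponding graph is strongly regular with parameters $(442,210,99,100)$.
\end{thm}
\begin{proof}
Let $N=\F_7\cup\{\alpha,\beta\}$. Identify $N$ in any way with the index set of the core $M=M_9$ of Section~\ref{subsec:nine}, and let $w$ be its regular vector. For $i\in N$, let $f_i$ be the balanced function of Section~\ref{subsec:functions} with $f_i(0)=w_i$, of class B if $i\in\F_7$ and of class A if $i\in\{\alpha,\beta\}$.

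For $i\in\F_7$, put
\[(i^-,i^+)=\begin{cases}(\alpha,\beta)&\text{if $i\in\{0,1,2,3\}$},\\ (\beta,\alpha)&\text{if $i\in\{4,5,6\}$}.\end{cases}\]
Define a tournament on $N$ by the following arcs:
\begin{itemize}
\item $i\to j$ for $i,j\in\F_7$ with $j-i\in\{1,2,4\}$;
\item $i^-\to i$ and $i\to i^+$ for $i\in\F_7$;
\item $\beta\to\alpha$.
\end{itemize}
Each $i\in\F_7$ has out-degree $3+1$. The out-neighbours of $\alpha$ are $0,1,2,3$, and those of $\beta$ are $4,5,6,\alpha$. So the tournament is regular.

For distinct $i,j\in\F_7$, define
\begin{align*}
a_i(j)&=j-i, & a_i(i^-)&=0, & a_i(i^+)&=\infty,\\
a_\alpha(i)&=a_\beta(i)=i, & a_\alpha(\beta)&=\infty, & a_\beta(\alpha)&=\infty.
\end{align*}
Each of the nine maps is a bijection onto $\PP$. We read the types from Table~\ref{tab:functions}.
\begin{itemize}
\item For an arc $i\to j$ within $\F_7$, the element $a_i(j)$ is a nonzero square and $a_j(i)$ is a nonsquare. The types are $(1,1)$ and $(0,2)$, so the arc is of kind (b).
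\item For an arc $i^-\to i$, we have a function of class A at $i$ and a function of class B at $0$. The types are $(1,1)$ and $(0,2)$, so the arc is of kind (b).
\item For an arc $i\to i^+$, we have a function of class B at $\infty$ and a function of class A at $i$. The types are $(0,4)$ and $(1,1)$, so the arc is of kind (c).
\item For the arc $\beta\to\alpha$, both types are $(0,0)$, so the arc is of kind (a).
\end{itemize}
By Propositions~\ref{pr:core} and \ref{pr:criterion}, we obtain a core $W$ of order $441$ with a regular vector $x$. Now apply Lemma~\ref{lm:srg} with $m=21$.
\end{proof}

Proposition~\ref{pr:criterion} is valid for every prime power $q=s^2-2\equiv3\pmod4$, but we have found suitable functions only for $q=7$. We do not know whether they exist in the next case, $q=23$.

\section{An infinite family}\label{sec:powers}
\subsection{Odd powers of a core}
Turyn \cite{Turyn} showed that a core of order $v$ yields cores of all orders $v^r$. We recall the construction for odd $r$, and show that it preserves the existence of a regular vector.

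Let $W$ be a core of order $v$, and let $r$ be odd. A \textit{tiling} is a sequence $(\tau_h)_{h\in\mathbb{Z}/r\mathbb{Z}}$ of symbols from $\{I,J,W\}$ such that $\tau_h=I$ if and only if $\tau_{h+1}=J$. Thus $I$ and $J$ occur equally often. Define
\[W_r=\sum_\tau\tau_0\otimes\tau_1\otimes\cdots\otimes\tau_{r-1},\]
where the sum is over all tilings. For example, $W_1=W$ and
\[W_3=W\otimes W\otimes W+I\otimes J\otimes W+W\otimes I\otimes J+J\otimes W\otimes I.\]

\begin{lem}\label{lm:tiling}
Let $U\subseteq\mathbb{Z}/r\mathbb{Z}$. The number of tilings with every $I$ in $U$ and every $W$ outside $U$ is $1$ if $U$ is a proper subset, and $0$ otherwise. The same holds with $J$ in place of $I$.
\end{lem}
\begin{proof}
The conditions amount to the following rule. If $\tau_h=I$, then $\tau_{h+1}=J$. Otherwise, $\tau_{h+1}=I$ when $h+1\in U$, and $\tau_{h+1}=W$ when $h+1\notin U$.

Suppose that $h\notin U$. Then $\tau_h\neq I$, and the rule determines $\tau_{h+1},\ldots,\tau_{h+r}$ in turn. The last of these is not $I$, since $h+r=h\notin U$, so the sequence closes up to a unique tiling. If $U$ is the whole set, then $I$ and $J$ must alternate, which is impossible as $r$ is odd. The second assertion follows by reversing the cyclic order and interchanging $I$ and $J$.
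\end{proof}

\begin{prop}\label{pr:powers}
The matrix $W_r$ is a core of order $v^r$. If $v=m^2$ and $x$ is a regular vector of $W$, then $x^{\otimes r}$ is a regular vector of $W_r$.
\end{prop}
\begin{proof}
Clearly $W_r$ is symmetric. Consider its entry at $(y,z)$, and let $U=\{h\mid y_h=z_h\}$. A tiling contributes $\pm1$ if it has every $I$ in $U$ and every $W$ outside $U$, and contributes $0$ otherwise. By Lemma~\ref{lm:tiling}, the diagonal of $W_r$ is zero and all other entries are $\pm1$.

For $U\subseteq\mathbb{Z}/r\mathbb{Z}$, let $E_U$ be the tensor product whose $h$th factor is $\langle\one\rangle$ for $h\in U$, and $\one^\perp$ for $h\notin U$. These spaces form an orthogonal decomposition of $(\R^v)^{\otimes r}$. Since $J$ annihilates $\one^\perp$ and $W$ annihilates $\one$, a tiling is zero on $E_U$ unless it has every $J$ in $U$ and every $W$ outside $U$. In particular, $W_r\one=0$. If $U$ is proper, exactly one tiling survives. Suppose that it contains $J$ exactly $g$ times. Then $W_r$ acts on $E_U$ as $v^g$ times the operator which applies $W$ to $r-2g$ of the factors $\one^\perp$. As $W^2=vI$ on $\one^\perp$, we get $W_r^2=v^rI$ on $E_U$. So $W_r$ is a core.

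Now let $x$ be a regular vector. By Lemma~\ref{lm:srg}, we have $x=x'+m^{-1}\one$ with $x'\in\one^\perp$, and then $Wx'=mx'$. For proper $U$, the component of $x^{\otimes r}$ in $E_U$ is thus an eigenvector of $W_r$ with eigenvalue $v^gm^{r-2g}=m^r$. The remaining component is $m^{-r}\one$. Therefore $W_rx^{\otimes r}=m^rx^{\otimes r}-\one$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Theorem~\ref{thm:442}, which also provides a core of order $21^2$ with a regular vector. Write $r=2^br'$ with $r'$ odd. By Proposition~\ref{pr:powers}, there is a core of order $21^{2r'}$ with a regular vector. Applying Lemma~\ref{lm:square} $b$ times, we obtain a core of order $21^{2r}$ with a regular vector. Lemma~\ref{lm:srg} gives the required graph.
\end{proof}

\section*{AI Declaration}
This paper was written by an AI system. No proof relies on a computer calculation.

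\end{document}
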